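\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Discretized normal approximation without the Stein equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a self-contained proof of Fang's total variation bound for discretized
normal approximation under a Stein coupling. The constants are unchanged and
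the bound is slightly stronger. The proof writes down a signed measure and a
function that nearly satisfy the two relations characterizing the normal law
and its density, and reads off the errors. It uses neither the Stein equation
nor a Taylor expansion.
\end{abstract}

\section{Introduction and the main result}

For a sum $S$ of independent random variables, the Berry--Esseen theorem
controls the error of the normal approximation on half-lines. To control it on
all Borel sets, one uses the total variation distance
\[
\dtv\bigl(\law(X),\law(Y)\bigr)=\sup_{A}\bigl|\P(X\in A)-\P(Y\in A)\bigr|.
\]
An integer valued $S$ is at distance $1$ from every nondegenerate normal law,
so the approximating law has to be moved to the integers. Write
$[s]=\lfloor s+\frac12\rfloor$ for the integer nearest to $s$. The discretized
normal distribution $N^d(\mu,\sigma^2)$ is the law of $[Z]$, where
$Z\sim N(\mu,\sigma^2)$.

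Chen and Leong \cite{ChLe10} estimated the distance to $N^d(\mu,\sigma^2)$ for
independent summands by zero biasing; see Theorem~7.4 of \cite{ChGoSh11}. Fang
\cite{Fa14} obtained a bound under dependence, in the following framework of
Chen and R\"ollin \cite{ChRo10}.

\begin{deff}
Square-integrable random variables $(S,S',G)$ with $\E S=\mu$ form a
\emph{Stein coupling} if
\begin{equation}\label{coupling}
\E\, G\bigl(f(S')-f(S)\bigr)=\E(S-\mu)f(S)
\end{equation}
whenever the expectations exist.
\end{deff}

Barbour, R\"ollin and Ross \cite{BaRoRo19} later treated translated Poisson
approximation in the same framework. Their bound requires $S'$ to be integer
valued and involves second differences of the conditional law of $S$, whereas
Fang's involves first differences. We prove Fang's theorem in the following
form.

\begin{theorem}\label{main}
Let $(S,S',G)$ be a Stein coupling in which $S$ is integer valued, with mean
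$\mu$ and variance $\sigma^2>0$. Put $D=S'-S$, let $\F$ be any $\sigma$-field
for which $G$ and $D$ are measurable, and put
\[
\delta=\dtv\bigl(\law(S|\F),\law(S+1|\F)\bigr).
\]
Then
\begin{equation}\label{bound}
\begin{split}
\dtv\bigl(\law(S),N^d(\mu,\sigma^2)\bigr)
&\le \frac{2}{\sigma^2}\E\bigl|\E(GD|S)-\sigma^2\bigr|
+\sqrt{\frac{\pi}{8}}\,\frac{\E|GD^2|}{\sigma^3}\\
&\quad+\frac{\E|GD^2(S-\mu)|}{\sigma^4}
+\frac{\E\bigl(|GD^2|\,\delta\bigr)}{2\sigma^2}.
\end{split}
\end{equation}
\end{theorem}

Taking $f(s)=s-\mu$ in \eqref{coupling} gives $\E GD=\sigma^2$. The
Cauchy--Schwarz inequality, applied to the first and third terms, therefore
shows that the right-hand side of \eqref{bound} is at most
\begin{equation}\label{fang}
\frac{2}{\sigma^2}\sqrt{\Var\bigl(\E(GD|S)\bigr)}
+\sqrt{\frac{\pi}{8}}\,\frac{\E|GD^2|}{\sigma^3}
+\frac{\sqrt{\E G^2D^4}}{\sigma^3}
+\frac{\E\bigl((|GD^2|+|GD|)\,\delta\bigr)}{2\sigma^2}.
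\end{equation}
This is exactly the bound in Theorem~1.3 of \cite{Fa14}, under the same
hypotheses. In particular, $D$ need not be an integer and $GD$ may take either
sign. The summand $|GD|$ in \eqref{fang} turns out to be unnecessary.

\begin{rem}
The proof in \cite{Fa14} solves the Stein equation for each test function,
quotes bounds on the solution $f$ and on $f'$, and expands $f(S')$ around $S$.
Since $f'$ has jumps, the remainder is estimated by inserting the Stein
equation a second time and splitting the result into three parts. Here these
steps are replaced by one explicit construction, \eqref{nu}--\eqref{y}, and one
application of Lemma~\ref{stab}. Fang's argument is already short, and the gain
is mainly in what the proof needs. It quotes no result from Stein's method, it
uses \eqref{coupling} only for indicators of half-lines, and its only Gaussian
estimate is the elementary inequality \eqref{mills}.
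\end{rem}

\begin{rem}
Several ingredients are known. Lemma~\ref{stab} is a dual form of Stein's
bounds on $f$ and $f'$ \cite{St86}. For a probability measure and $\beta=0$, it
is the Stein kernel bound that goes back to Cacoullos, Papathanasiou and Utev
\cite{CaPaUt94}. The integrand in \eqref{zero} is the zero-bias density of
Goldstein and Reinert \cite{GoRe97}; for its expression through a Stein
coupling, see \cite{ChRo10} and Section~2 of \cite{Go22}. The use of zero
biasing for this problem is due to \cite{ChLe10}, and the conditioning argument
for \eqref{lattice} is taken from \cite{Fa14}. Our contribution is the signed
measure \eqref{nu} with its companion \eqref{y}, which make a bound of Stein
kernel type directly applicable to a lattice variable.
\end{rem}

Section~\ref{sec2} records the bound for three standard couplings.
Section~\ref{sec3} contains the whole proof of Theorem~\ref{main} and does not
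depend on Section~\ref{sec2}.

\section{Applications}\label{sec2}

The corollaries below are the counterparts of Corollaries~2.1, 2.3 and~2.6 of
\cite{Fa14}. Throughout, $S$ is integer valued with mean $\mu$ and variance
$\sigma^2\in(0,\infty)$. For a $\sigma$-field $\F$ we write
\[
M(\F)=\sqrt{\frac{\pi}{8}}+\frac{|S-\mu|}{\sigma}
+\frac{\sigma}{2}\,\dtv\bigl(\law(S|\F),\law(S+1|\F)\bigr),
\]
so that the last three terms of \eqref{bound} add up to
$\sigma^{-3}\E\bigl(|GD^2|M(\F)\bigr)$.

\subsection{Local dependence}

Let $S=\sum_{i=1}^nX_i$, where each $X_i$ is square-integrable and independent
of $\{X_j:j\notin A_i\}$ for some set $A_i\ni i$. Put
$\xi_i=(X_i-\E X_i)/\sigma$ and $\eta_i=\sum_{j\in A_i}\xi_j$.

\begin{cor}
If $\F_i\supset\sigma(X_j:j\in A_i)$ for each $i$, then
\[
\dtv\bigl(\law(S),N^d(\mu,\sigma^2)\bigr)
\le 2\,\E\Bigl|\sum_{i=1}^n\xi_i\eta_i-1\Bigr|
+\sum_{i=1}^n\E\bigl(|\xi_i|\eta_i^2M(\F_i)\bigr).
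\]
\end{cor}

\begin{proof}
Let $J$ be uniform on $\{1,\dots,n\}$ and independent of everything else. Set
$G=-n\sigma\xi_J$ and $S'=S-\sigma\eta_J$. Since $\xi_i$ is centered and
independent of $S-\sigma\eta_i$, \eqref{coupling} holds. Apply
Theorem~\ref{main} with the $\sigma$-field that reveals $J$ and then $\F_J$,
and use Jensen's inequality in the first term.
\end{proof}

\subsection{Exchangeable pairs}

Let $(S,S')$ be exchangeable and put $D=S'-S$. Suppose that
\[
\E(D|S)=-\lambda(S-\mu)-\sigma\E(R|S)
\]
for some $\lambda>0$ and some integrable $R$.

\begin{cor}
If $D$ is $\F$-measurable, then
\[
\dtv\bigl(\law(S),N^d(\mu,\sigma^2)\bigr)
\le 2\,\E\Bigl|\frac{\E(D^2|S)}{2\lambda\sigma^2}-1\Bigr|
+\frac{\E\bigl(|D|^3M(\F)\bigr)}{2\lambda\sigma^3}
+\sqrt{\frac{\pi}{2}}\,\frac{\E|R|}{\lambda}.
\]
\end{cor}

\begin{proof}
Take $G=D/(2\lambda)$. By exchangeability, \eqref{coupling} holds for bounded
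$f$ with the factor $S-\mu$ replaced by $S-\mu+\sigma R/\lambda$. In
Section~\ref{sec3}, add $\lambda^{-1}\E RI(W>x)$ to the integrand in
\eqref{zero} and to $y(x)$. Then \eqref{alpha} is unchanged, while \eqref{beta}
gains the term $-\lambda^{-1}\E RI(W\in A)$, of norm at most $\E|R|/\lambda$.
The rest of the proof is the same.
\end{proof}

\subsection{Size biasing}

Let $S\ge0$, and let $S^s$ be a square-integrable variable on the same space
with the size biased law, so that $\E Sf(S)=\mu\E f(S^s)$. Then $(S,S^s,\mu)$
is a Stein coupling, and Theorem~\ref{main} reads as follows.

\begin{cor}
If $D=S^s-S$ is $\F$-measurable, then
\[
\dtv\bigl(\law(S),N^d(\mu,\sigma^2)\bigr)
\le\frac{2\mu}{\sigma^2}\E\bigl|\E(D|S)-\E D\bigr|
+\frac{\mu}{\sigma^3}\E\bigl(D^2M(\F)\bigr).
\]
\end{cor}

\section{Proof of Theorem~\ref{main}}\label{sec3}

Let $\gamma$ be the standard normal law, and write $\|\rho\|=|\rho|(\R)$ for
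the norm of a signed measure $\rho$. If $\nu=\gamma$ and $y$ is its density,
then $\nu(dx)=y(x)\,dx$ and $dy(x)=-x\,\nu(dx)$. We first show that a measure
which nearly satisfies these two relations is nearly normal.

\begin{lem}\label{stab}
Let $\nu$ be a finite signed measure on $\R$ with $\nu(\R)=1$ and
$\int|x|\,|\nu|(dx)<\infty$. Let $y$ be integrable, right-continuous and of
bounded variation. Put
\[
\alpha(dx)=\nu(dx)-y(x)\,dx,\qquad \beta(dx)=dy(x)+x\,\nu(dx).
\]
Then $|\nu(A)-\gamma(A)|\le2\|\alpha\|+\sqrt{\pi/2}\,\|\beta\|$ for every Borel
set $A$.
\end{lem}

\begin{proof}
By the product rule, $d\bigl(e^{t^2/2}y(t)\bigr)=e^{t^2/2}\rho(dt)$, where
$\rho(dt)=\beta(dt)-t\,\alpha(dt)$. Hence
\[
\bigl|y(x)-y(0)e^{-x^2/2}\bigr|\le\int_{J_x}e^{(t^2-x^2)/2}\,|\rho|(dt),
\]
where $J_x=(0,x]$ for $x\ge0$ and $J_x=(x,0]$ for $x<0$. Integrate over $x$ and
exchange the integrals. With $|x|=|t|+s$, the point $t$ receives the weight
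\begin{equation}\label{mills}
\int_0^\infty e^{-|t|s-s^2/2}\,ds\le\min\bigl(1/|t|,\sqrt{\pi/2}\bigr).
\end{equation}
Thus $\int|y(x)-y(0)e^{-x^2/2}|\,dx\le\|\alpha\|+\sqrt{\pi/2}\,\|\beta\|$. With
$c=\sqrt{2\pi}\,y(0)$, it follows that
\[
\|\nu-c\gamma\|\le2\|\alpha\|+\sqrt{\pi/2}\,\|\beta\|.
\]
Both $\nu$ and $\gamma$ have mass one, so $|1-c|\le\|\nu-c\gamma\|$ and
$|\nu(A)-\gamma(A)|\le\frac12\|\nu-\gamma\|\le\|\nu-c\gamma\|$.
\end{proof}

We now prove the theorem, assuming, as we may, that the right-hand side of
\eqref{bound} is finite. Let $U$ be uniform on $(0,1)$ and independent of
$\sigma(S)\vee\F$. Put
\[
W=\frac{S-\mu}{\sigma},\qquad V=W+\frac{UD}{\sigma},\qquad
\Lambda=\frac{GD}{\sigma^2}.
\]
Since $|D|\le1+D^2$, the variables $\Lambda$, $\Lambda W$ and $\Lambda V$ are
integrable. For the indicator of a half-line, \eqref{coupling} says that
\[
\E WI(W>x)=\sigma^{-1}\,\E\,G\bigl\{I(W+D/\sigma>x)-I(W>x)\bigr\}.
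\]
The integral over $x\in A$ of the expression in braces is
$(D/\sigma)\int_0^1I(W+uD/\sigma\in A)\,du$, whatever the sign of $D$. As
$\E|GD|<\infty$, Fubini's theorem gives
\begin{equation}\label{zero}
\int_A\E WI(W>x)\,dx=\E\Lambda I(V\in A).
\end{equation}

The construction is to move mass $\Lambda$ from $W$ to $V$, both in the law of
$W$ and in the function $\E WI(W>x)$:
\begin{align}
\nu(A)&=\E\bigl\{(1-\Lambda)I(W\in A)+\Lambda I(V\in A)\bigr\},\label{nu}\\
y(x)&=\E\,W\bigl\{(1-\Lambda)I(W>x)+\Lambda I(V>x)\bigr\}.\label{y}
\end{align}
The measure $\nu$ has mass one and a finite first absolute moment. The function
$y$ is the tail of a finite signed measure, so it is right-continuous and of
bounded variation. The two errors in Lemma~\ref{stab} are
\begin{align}
\alpha(A)&=\E(1-\Lambda)I(W\in A)
-\int_A\E\,\Lambda W\bigl\{I(V>x)-I(W>x)\bigr\}\,dx,\label{alpha}\\
\beta(A)&=\E\,\Lambda(V-W)I(V\in A).\label{beta}
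\end{align}
Indeed, \eqref{alpha} follows from \eqref{zero}. For \eqref{beta}, note that
$x\,\nu(dx)$ and $-dy$ put the same mass $(1-\Lambda)W$ at $W$, while at $V$
they put the masses $\Lambda V$ and $\Lambda W$, respectively. Since
$\E U=\frac12$, we get
\begin{align*}
\|\alpha\|&\le\E\bigl|1-\E(\Lambda|S)\bigr|+\E|\Lambda W(V-W)|
=\frac{\E|\E(GD|S)-\sigma^2|}{\sigma^2}+\frac{\E|GD^2(S-\mu)|}{2\sigma^4},\\
\|\beta\|&\le\E|\Lambda(V-W)|=\frac{\E|GD^2|}{2\sigma^3}.
\end{align*}
In particular, $y$ is integrable. By Lemma~\ref{stab}, $|\nu(A)-\gamma(A)|$ is
at most the sum of the first three terms of \eqref{bound}, for every Borel set
$A$.

It remains to round. Given $C\subset\Z$, take $A=\{x:[\mu+\sigma x]\in C\}$, so
that $\gamma(A)=N^d(\mu,\sigma^2)(C)$. Put $K=[UD]$. Because $S$ is an integer,
\eqref{nu} becomes
\[
\nu(A)-\P(S\in C)=\E\,\Lambda\bigl\{I(S+K\in C)-I(S\in C)\bigr\}.
\]
Conditioning on $\F$ and $U$ fixes $\Lambda$ and $K$, and leaves $S$ with the
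law $\law(S|\F)$. Each of the $|K|$ unit shifts then changes the probability of
$C$ by at most $\delta$. Moreover $\E(|K|\,|\,\F)\le|D|/2$, because
$\int_0^a(t-[t])\,dt=\frac12(a-[a])^2\ge0$ for $a\ge0$, and $[-t]=-[t]$ for
almost every $t$. Therefore
\begin{equation}\label{lattice}
\bigl|\nu(A)-\P(S\in C)\bigr|\le\E\bigl(|\Lambda K|\,\delta\bigr)
\le\frac{\E\bigl(|GD^2|\,\delta\bigr)}{2\sigma^2}.
\end{equation}
This is the last term of \eqref{bound}. Adding the two estimates and taking the
supremum over $C$ proves the theorem.\qed

\end{document}
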